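\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bl}{Bl}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\dL}{\mathbf{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
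\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\bE}{\mathbb{E}}

\title[Donaldson--Thomas theory under birational maps]
{Donaldson--Thomas theory in all ranks under birational maps of threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ and $Y$ be birational smooth projective threefolds, each with a polarization satisfying $K.H^2<0$. We show that their K-theoretic Donaldson--Thomas invariants, in all ranks and with arbitrary insertions, determine each other through explicit identities whose only other input is the moduli of sheaves on finitely many curves. The main step is an invertible formula for the blow-up along a curve, obtained from perverse coherent sheaves. It is a threefold version of the wall-crossing formula of Nakajima and Yoshioka. As an application, the higher rank invariants of any rational threefold with such a polarization reduce to those of $\mathbb{P}^3$ and of curves.
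\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main result}
This paper concerns the enumerative form of \cite[Question 1.1]{kos}:

\begin{ques}\label{question}
Given a birational map $X \dashrightarrow Y$, can the invariants of the moduli spaces of sheaves on $X$ be computed from those on $Y$?
\end{ques}

For surfaces, Nakajima and Yoshioka connected the moduli spaces on a surface and on its blow-up through perverse coherent sheaves \cite{ny2}. They then turned this into a formula for Donaldson type invariants of framed sheaves \cite{ny3}, and Kuhn and Tanaka treated projective surfaces \cite{kt}. For threefolds, there are blow-up formulas in rank one under restrictions on the center \cite{huli}, and flop formulas for curve counting on Calabi--Yau threefolds \cite{tod,cal}. Koseki extended the geometric half of the surface theory to higher dimension:

\begin{thm}[\cite{kos}]\label{koseki}
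Let $f\colon X\to Y$ be the blow-up of a polarized smooth projective variety along a smooth center of codimension two, and let $v$ be a Chern character with coprime rank and degree. The moduli spaces $M^m(v)$ of $m$-stable sheaves are joined by diagrams whose fibers are Quot schemes. For $v=f^*w$, the space $M^0(v)$ is the moduli space of stable sheaves on $Y$. For $m\gg0$, the moduli space of stable sheaves on $X$ is open and closed in $M^m(v)$.
\end{thm}

This theorem gives no relation between invariants. We answer Question \ref{question} for threefolds, in all ranks, for arbitrary birational maps and without coprimality.

Call a polarization $H$ of a smooth projective threefold $X$ \emph{negative} if $K_X.H^2<0$. Then the derived stack $\fM_H(v)$ of $\mu_H$-semistable torsion free sheaves with Chern character $v$ is quasi-smooth. Its \emph{Donaldson--Thomas class} is the functional
\[
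\delta_H(v)\colon \alpha\longmapsto\chi(\fM_H(v),\alpha)
\]
on perfect complexes $\alpha$ on the moduli stack of objects of $D^b(X)$. When rank and degree are coprime, its values are the usual invariants $\chi(M,\cO^{\mathrm{vir}}\otimes\alpha)$ of the moduli scheme $M$ of \cite{tho}. In the same way, the stack of semistable sheaves of class $\beta=(\rk,\deg)$ on a curve defines a class $\sigma(\beta)$. All such functionals lie in a ring $(\cH(X),*)$ with an explicit product (Definition \ref{product}). Fully faithful functors, such as pull-back by a birational morphism or twist by a line bundle, induce ring homomorphisms.

\begin{thm}\label{main thm}
Let $X\dashrightarrow Y$ be a birational map of smooth projective threefolds, and let $H_X$, $H_Y$ be negative ample divisors. There are a smooth projective threefold $Z$ dominating $X$ and $Y$, smooth projective curves $C_1,\dots,C_s$, and fully faithful functors $D^b(C_i)\to D^b(Z)$ with the following property. For every $v$ of positive rank, the class $\delta_{H_X}(v)$ is equal in $\cH(Z)$ to a finite integral linear combination of products of
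\begin{itemize}
\item classes $\delta_{H_Y}(w)$ with $0<\rk w\le \rk v$, and
\item classes $\sigma(\beta)$ of the curves $C_i$,
\end{itemize}
each twisted by a line bundle on $Z$. The same holds with $X$ and $Y$ exchanged.
\end{thm}

The expression is one identity, valid for all insertions $\alpha$ at once. It is computed from a weak factorization by iterating (\ref{pol formula}) and the blow-up formula below.

Let $f\colon X\to Y$ be the blow-up along a smooth connected curve $i\colon C\hookrightarrow Y$, with exceptional divisor $D$. For $N\in\Coh(C)$, put
\[
\Phi_m(N):=f^*i_*N\otimes\cO_X((m+1)D).
\]
Let $\delta^m(v)$ be the class of the stack of $m$-semistable sheaves (Definition \ref{m-stability}). For an irrational number $a$, let $\tau^m_a(\beta)$ be the class of the stack of sheaves $\Phi_m(N)$, where $N$ has class $\beta$ and all its Harder--Narasimhan slopes exceed $a$. Write $w'>w$ if $w'-w$ is the Chern character of a non-zero sheaf on $Y$ supported on $C$.

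\begin{thm}\label{blow-up}
Let $H$ be a negative ample divisor on $Y$. For Chern characters $v$ on $X$ and $w$ on $Y$ of positive rank, the following hold.
\begin{enumerate}
\item We have $\delta^0(f^*w)=f^*\delta_H(w)$, and $\delta^m(v)=\delta_{f^*H}(v)$ for $m\gg0$.
\item For every $m\in\mathbb{Z}$ and $a\ll0$, we have
\begin{equation}\label{main formula}
\delta^{m+1}(v)=\sum(-1)^l\,\tau^m_a(\beta_1)*\cdots*\tau^m_a(\beta_l)*\delta^m(v')*\tau^m_a(\beta).
\end{equation}
Here $v'=v-\Phi_m(\beta_1+\cdots+\beta_l+\beta)$. The sum is over $l\ge0$, $\beta_1,\dots,\beta_l\ne0$ and $\beta$, and it is finite.
\item By iterating (\ref{main formula}), the class $\delta_{f^*H}(v)$ becomes a finite integral linear combination of products
\begin{equation}\label{word}
c*\bigl(f^*\delta_H(w')\otimes\cO_X(kD)\bigr)*c',
\end{equation}
where $c,c'$ are products of classes of the curve $C$. Moreover,
\[
\delta_{f^*H}(f^*w)=f^*\delta_H(w)+\bigl(\text{terms (\ref{word}) with }w'>w\bigr),
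\]
and this system can be solved for $f^*\delta_H(w)$ in finitely many steps.
\end{enumerate}
\end{thm}

The second equality in (1) comes from an equality of stacks. For threefolds, this answers the question left open in \cite[Remark 4.5]{kos}. In cohomological terms we obtain:

\begin{cor}\label{descendent}
In Theorem \ref{main thm}, assume that $\gcd(v_0,v_1.H_X^2)=1$. Then every descendent invariant of $\fM_{H_X}(v)$ with algebraic insertions is given by a polynomial, computed from these identities by Riemann--Roch, in descendent integrals over the projective moduli spaces of Joyce--Song pairs on $Y$ and on the curves $C_i$. If $X$ is rational, one can take $Y=\mathbb{P}^3$.
\end{cor}

Negative polarizations exist on Fano threefolds and on all their smooth birational blow-ups. More generally, they exist on a smooth model of any uniruled threefold: take a resolution of a Mori fiber space. We do not fix determinants, so the invariants are of interest when $H^2(\cO_X)=0$, for instance when $X$ is rationally connected. We do not treat the case $K.H^2\ge0$, and we give no effective bounds for $m$ and $a$. For $\mathbb{P}^3$ itself, a reduction to sheaves of rank zero is given in \cite{kar}.

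\subsection{Difference from the surface case}
We cross walls by the non-abelian localization theorem of Halpern-Leistner \cite{hl15,hl25}. The product $*$ is that of the K-Hall algebra of Karpov and Moreira \cite{km}, which follows the wall-crossing theory of Joyce \cite{joy}. A conjugation of the shape (\ref{main formula}) also underlies the motivic flop formula of \cite{cal}. Four points need new arguments for threefolds.

{\bf Virtual classes.}
We need $\Ext^3(E,E)=0$ on the whole wall, although $X$ is rarely Fano and $E$ has torsion. This is Lemma \ref{wall}.

{\bf The wall is unbounded.}
On a surface, the destabilizing objects are sums of copies of one sheaf. Here they form a copy of $\Coh(C)$, and the stack on the wall need not be of finite type. We truncate it at the slope $a$ and stratify the truncation in two ways.

{\bf Reduction to $Y$.}
There is no reason for the morphism from $M^0(v)$ to the moduli space on $Y$ to be quasi-smooth, so we do not integrate along its fibers. We cross the previous wall instead. This enlarges the sheaf on $Y$, and the process stops by the Bogomolov inequality.

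{\bf Polarizations.}
Negativity is not a convex condition on $H$. We therefore move the curve class $H^2$ along a segment, as in \cite{grt}.

\subsection{Plan of the paper}
Section \ref{hall} defines the ring $\cH(X)$ and derives identities from filtrations. Section \ref{polarization} treats the change of polarization. Section \ref{perverse} identifies the moduli stacks at the two ends of the chain of $m$-stabilities. We prove Theorem \ref{blow-up} in Section \ref{wall crossing}, and Theorem \ref{main thm} and Corollary \ref{descendent} in Section \ref{birational}.

\begin{NaC}
All varieties are over $\mathbb{C}$.
\begin{itemize}
\item $\fP_X$ is the derived stack of perfect complexes on a smooth projective variety $X$ \cite{tv}. Stacks of sheaves are regarded as open substacks of it. A fully faithful Fourier--Mukai functor induces an open immersion of these stacks.
\item A sheaf $N$ on a curve $C$ has class $\beta=(\rk N,\deg N)$, where $\deg N=\chi(N)-\rk N\cdot\chi(\cO_C)$. Torsion sheaves are semistable of slope $+\infty$. We write $\Phi_m\beta$ for $\ch\Phi_m(N)$; it determines $\beta$.
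\item We use the Bogomolov inequality and Grothendieck's boundedness lemma \cite[Lemma 1.7.9]{hl}. We also use Maruyama's theorem \cite[Theorem 4.4]{lan} in the following form: on a polarized threefold, the torsion free sheaves with fixed $\ch_0,\ch_1,\ch_2$, with $\mu_{\max}$ bounded above and $\chi$ bounded below, form a bounded family.
\end{itemize}
\end{NaC}

\section{The Hall algebra of K-theoretic invariants}\label{hall}
In this section, $X$ is any smooth projective variety. We set up the version of the algebra of \cite{km} that we need.

\subsection{The product}

\begin{defin}
Let $\fN\subset\fP_X$ be an open substack with constant Chern character which is a quasi-smooth Artin stack of finite type with affine diagonal. We call $\fN$ \emph{admissible} if, for every affine derived scheme $S$ of finite type and every perfect complex $\alpha$ on $\fP_X\times S$, the direct image of $\alpha|_{\fN\times S}$ on $S$ is perfect.
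\end{defin}

By base change, the same then holds when $S$ is a product of copies of $\fP_X$. The direct image condition holds whenever the classical truncation of $\fN$ has a proper good moduli space. Indeed, the direct image then has coherent cohomology, and it has finite Tor-amplitude since $\fN$ is quasi-smooth.

For families $A,B$ of perfect complexes on $X$, put $\mathbb{N}(A,B):=\dR\Hom(A,B)[1]$ and
\[
\bE_n(A,B):=\Sym^n\bigl(\mathbb{N}(A,B)\oplus \mathbb{N}(B,A)^\vee\bigr)\otimes\det \mathbb{N}(A,B)\,[-\rk \mathbb{N}(A,B)].
\]

\begin{defin}\label{product}
Let $\fN_1,\dots,\fN_k$ be admissible, with universal complexes $\cE_1,\dots,\cE_k$. The functional $\delta(\fN_1)*\cdots*\delta(\fN_k)$ on $K_0(\fP_X)$ sends $\alpha$ to
\[
\sum_{(n_{ij})}\chi\Bigl(\fN_1\times\cdots\times\fN_k,\ \alpha(\cE_1\oplus\cdots\oplus\cE_k)\otimes\bigotimes_{i<j}\bE_{n_{ij}}(\cE_i,\cE_j)\Bigr).
\]
We denote by $\cH(X)$ the group spanned by these functionals.
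\end{defin}

Each term is finite, as one sees by pushing forward along one factor at a time. Let $t\in\mathbb{G}_m$ act on $\cE_i$ by $t^i$. Then the last tensor factor has weight $\sum(j-i)n_{ij}+\mathrm{const}$, while $\alpha$ has finitely many weights. Only weight zero has cohomology, so the sum is finite.

\begin{lem}
Concatenation of products makes $\cH(X)$ an associative ring with unit. A fully faithful Fourier--Mukai functor $D^b(W)\to D^b(X)$ induces a ring homomorphism $\cH(W)\to\cH(X)$.
\end{lem}

\begin{proof}
We must show that if $\sum c_ix_i=0$ for some products $x_i$, then $\sum c_i\,u*x_i*u'=0$ for all products $u,u'$. Fix $\alpha$ and $n_0\gg0$. In Definition \ref{product}, treat the middle part as a single variable complex $\cE$. Push forward along the factors of $u$ and $u'$ only, and sum over $n_{ij}\le n_0$. This gives $\alpha'\in K_0(\fP_X)$.

The complex $\bigoplus_n\bE_n(A,B)$ takes direct sums in either variable to tensor products. Hence $(u*x_i*u')(\alpha)=x_i(\alpha')$ for all $i$. The omitted terms vanish by the weight argument above, with equal weights on the factors of $x_i$. This proves the first assertion. The second holds because fully faithful functors preserve $\mathbb{N}(A,B)$.
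\end{proof}

\subsection{Identities from filtrations}
Recall that a \emph{$\Theta$-stratum} in a stack $\fX$ is a union $\fS$ of connected components of the stack of filtered objects such that $\fS\to\fX$ is a closed immersion. This condition can be checked on classical truncations. The \emph{center} $\fZ$ of $\fS$ is the corresponding stack of graded objects. The grading splits the tangent complex of $\fX$ along $\fZ$ as $T_\fZ\oplus T^{\mathrm{in}}\oplus T^{\mathrm{out}}$, where $T_\fZ\oplus T^{\mathrm{in}}$ is the tangent complex of $\fS$.

\begin{thm}[{\cite[Section 5]{hl15}}; see also \cite{hl25}]\label{localization}
Let $\fX$ be quasi-smooth of finite type with affine diagonal, let $S$ be affine, and let $p$ denote the projections to $S$. For a perfect complex $\alpha$ on $\fX\times S$, the complex $\dR p_*\dR\Gamma_{\fS\times S}(\alpha)$ has a finite filtration with associated graded
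\[
\bigoplus_{n\ge0}\dR p_*\Bigl(\alpha|_{\fZ\times S}\otimes\Sym^n\bigl(T^{\mathrm{out}}\oplus (T^{\mathrm{in}})^\vee\bigr)\otimes\det T^{\mathrm{out}}\Bigr)[-\rk T^{\mathrm{out}}].
\]
\end{thm}

In \cite{hl15} the result is phrased as an equality of Euler characteristics, with $S$ a point. It is obtained from filtrations of $\dR\Gamma_\fS\cO_\fX$ and of the direct image of $\cO_\fS$ on $\fZ$. These do not involve $\alpha$ and commute with base change to $S$, which gives the form above.

A \emph{type} is a tuple $\rho=(\fN_1,\dots,\fN_k)$ of finite type open substacks of the stack of sheaves on $X$, each with constant non-zero Chern character. A filtration $0=E_0\subset\cdots\subset E_k=E$ has type $\rho$ if $E_i/E_{i-1}\in\fN_i$ for all $i$.

\begin{lem}\label{filtration}
Let $\fX$ be a quasi-smooth open substack of finite type of the stack of sheaves on $X$, with constant Chern character. Let $\Gamma$ be a finite totally ordered set of types. Assume the following.
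\begin{enumerate}
\item[(a)] A sheaf lies in $\fX$ if and only if it has a filtration of some type in $\Gamma$. The type and the filtration are then unique.
\item[(b)] For each type, $\Hom(A_i,A_j)=0$ whenever $A_i\in\fN_i$, $A_j\in\fN_j$ and $i<j$.
\item[(c)] If a filtration of $E\in\fX$ is a flat limit of filtrations of type $\rho$, then the type of $E$ is at least $\rho$. Equality holds only if this filtration has type $\rho$.
\end{enumerate}
Assume also that the smallest type consists of a single stack $\fX^\circ$, possibly empty, and that all stacks in the other types are admissible. Then $\fX$ is admissible if and only if $\fX^\circ$ is, and in that case
\[
\delta(\fX)=\sum_{(\fN_1,\dots,\fN_k)\in\Gamma}\delta(\fN_1)*\cdots*\delta(\fN_k).
\]
\end{lem}

\begin{proof}
The stack $\fS_\rho$ of filtrations of type $\rho$ is open in a relative flag scheme, which is proper over $\fX$. Its image is constructible. By (c), the locus $\fX_{\le\rho}$ of types at most $\rho$ is open, and $\fS_\rho\to\fX_{\le\rho}$ is proper. This morphism is injective by (a) and unramified by (b), so it is a closed immersion. Also $\fS_\rho$ is open and closed in the stack of filtered objects of $\fX_{\le\rho}$. Hence it is a $\Theta$-stratum, with center $\prod\fN_i$ and
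\[
T^{\mathrm{out}}=\bigoplus_{i<j}\mathbb{N}(\cE_i,\cE_j),\qquad T^{\mathrm{in}}=\bigoplus_{i<j}\mathbb{N}(\cE_j,\cE_i).
\]
Now apply Theorem \ref{localization} and the local cohomology triangle to the strata one at a time.
\end{proof}

\begin{rmk}\label{HN}
Harder--Narasimhan (HN) filtrations satisfy (c). The first step is the unique subsheaf that maximizes the triple (slope, rank, Hilbert polynomial) lexicographically; for Gieseker stability, the slope is the reduced Hilbert polynomial. Order the types lexicographically by these triples for the successive factors. A flat limit of the first step has the same triple. So either the type increases, or the limit is again the first step, and we pass to the quotient.
\end{rmk}

\subsection{Sheaves on curves}
Let $C$ be a smooth projective curve. The stack of semistable sheaves of class $\beta$ is smooth and has a projective good moduli space. It is therefore admissible, and we denote its class by $\sigma(\beta)$.

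For an irrational number $a$, let $\cT_a$ (resp.\ $\cF_a$) be the category of sheaves all of whose HN slopes are greater (resp.\ smaller) than $a$. This is a torsion pair in $\Coh(C)$. The sheaves of class $\beta$ in $\cT_a$ form a bounded family. By Lemma \ref{filtration}, their stack is admissible, with class
\[
\tau_a(\beta)=\sum\sigma(\beta_1)*\cdots*\sigma(\beta_k).
\]
The sum is over the decompositions $\beta=\sum\beta_i$ with strictly decreasing slopes greater than $a$. We put $\tau_a(0)=1$.

\section{Change of polarization}\label{polarization}
In this section, $X$ is a smooth projective threefold. By a \emph{polarization} we mean the pull-back of an ample divisor under a birational morphism to a smooth projective threefold, possibly the identity. The pull-back of a negative polarization is negative.

\subsection{Boundedness}
Fix an ample divisor $A$. We consider the curve classes
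\[
\gamma_t=(1-t)H^2+tH'^2\qquad(0\le t\le1)
\]
in two cases:
\begin{enumerate}
\item[(i)] $H$ and $H'$ are ample;
\item[(ii)] $H$ is a polarization and $H'=H+\epsilon A$, with $\epsilon>0$ small and rational.
\end{enumerate}
Slopes with respect to a curve class $\gamma$ are defined by $\mu_\gamma=c_1.\gamma/\rk$. The method of the next two lemmas is that of \cite[Section 6]{grt}, where case (i) is treated.

\begin{lem}\label{hodge}
For each $t$ there is an ample divisor $L$ such that $\xi^2.L<0$ for all non-zero $\xi\in N^1(X)_{\mathbb{R}}$ with $\xi.\gamma_t=0$.
\end{lem}

\begin{proof}
The condition is open in the pair $(\gamma_t,L)$, so we may allow $L$ to be real.

(i) Let $x,y$ lie in the same component of the positive cone of a Lorentzian form. Then
\[
(x\cdot y)\,\xi^2<2(\xi\cdot x)(\xi\cdot y)\qquad(\xi\ne0).
\]
This is clear if $x$ and $y$ are proportional. Otherwise their orthogonal complement is negative definite, so we may assume $\xi=px+qy$. The difference of the two sides is then $(x\cdot y)(p^2x^2+q^2y^2)+2pq\,x^2y^2$, which is positive because $(x\cdot y)^2>x^2y^2$.

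Apply this with $x=H$ and $y=H'$ to the forms $\xi^2.H$ and $\xi^2.H'$. For $L=(1-t)(H^2H')H+t(HH'^2)H'$, we get
\[
\xi^2.L<2(\xi.HH')(\xi.\gamma_t).
\]

(ii) By openness, it suffices to treat $\gamma_0=H^2$. Let $\xi\neq0$ and $\xi.H^2=0$. The form $\xi^2.H$ is negative semi-definite on such classes. So the Cauchy--Schwarz inequality gives $(\xi.AH)^2\le c\,(-\xi^2.H)$ for a constant $c>0$. The Hodge index theorem for $A$ gives $\xi^2.A<(\xi.AH)^2/(AH^2)$. Hence $L=H+\eta A$ works for small $\eta>0$.
\end{proof}

For a subsheaf $E'\subset E$ of a torsion free sheaf with $0<\rk E'<\rk E$, put
\[
\xi(E'):=c_1(E')/\rk E'-c_1(E)/\rk E.
\]
The numbers $\xi(E').H^2$, $\xi(E').H'^2$ and $\xi(E').L^2$ are bounded above and have bounded denominators. Such a set of triples has finitely many maximal elements. Hence on the cone spanned by $H^2,H'^2,L^2$, the function $\gamma\mapsto\sup_{E'}\xi(E').\gamma$ is a maximum of finitely many linear functions.

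Consequently, along any segment in this cone, $E$ is semistable on a closed interval. At a point where it stops being semistable, it has a saturated subsheaf of the same slope which destabilizes it beyond that point.

\begin{lem}\label{bounded}
Fix $v$ of positive rank. The torsion free sheaves $E$ with $\ch(E)=v$ that are $\mu_{\gamma_t}$-semistable for some $t$ form a bounded family. The classes $\xi(E')$ of their saturated subsheaves with the same $\mu_{\gamma_t}$-slope form a finite set.
\end{lem}

\begin{proof}
By compactness, we may restrict to a closed subsegment for which one divisor $L$ works in Lemma \ref{hodge}. Let $K$ be the convex hull of this subsegment and $L^2$. The classes $\gamma$ with $\gamma.L>0$ that satisfy the conclusion of Lemma \ref{hodge} form the positive cone of the dual Lorentzian form, which is convex. So for a fixed norm there is $c>0$ with $-\xi^2.L\ge c|\xi|^2$ whenever $\gamma\in K$ and $\xi.\gamma=0$.

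Put $\Delta(E)=(c_1(E)^2/\rk E-2\ch_2(E)).L$. Let $E'\subset E$ be saturated, and let $r',r,r''$ be the ranks of $E',E,E''=E/E'$. If $\xi(E').\gamma=0$ for some $\gamma\in K$, then
\begin{equation}\label{disc}
\Delta(E)-\Delta(E')-\Delta(E'')=-\frac{rr'}{r''}\,\xi(E')^2.L\ge c\,|\xi(E')|^2.
\end{equation}

We claim that there are constants $c_r$ such that any $E$ of rank $r$ that is semistable for some $\gamma\in K$ satisfies
\[
\Delta(E)\ge0,\qquad \mu_{L,\max}(E)-\mu_L(E)\le c_r\sqrt{\Delta(E)}.
\]
If $E$ is $\mu_L$-semistable, this is the Bogomolov inequality. Otherwise, move from $\gamma$ towards $L^2$ up to the last point at which $E$ is semistable. There $E$ is an extension of two semistable sheaves of the same slope. The claim follows from (\ref{disc}) by induction on the rank.

Boundedness now follows from Maruyama's theorem, and the second assertion follows from (\ref{disc}).
\end{proof}

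\subsection{Wall-crossing}
The $\mu_{\gamma_t}$-semistable torsion free sheaves of class $v$ form an open substack $\fM_t(v)$. For $t>0$, or if $H$ is ample, this follows from Grothendieck's lemma. For $H=g^*H_0$ and $t=0$, it holds because $E$ is semistable if and only if $g_*(E(nA))$ is, and the latter sheaves form flat families for $n\gg0$.

If $K_X.\gamma_t<0$, then $\Ext^3(E,E)=\Hom(E,E\otimes K_X)^\vee=0$ on $\fM_t(v)$. So $\fM_t(v)$ is quasi-smooth.

\begin{prop}\label{independence}
For a negative polarization $H$, the stacks $\fM_H(v)$ are admissible. The subring of $\cH(X)$ generated by their classes $\delta_H(v)$ does not depend on $H$.
\end{prop}

\begin{proof}
Let $H$ be ample. The stacks of Gieseker semistable sheaves have projective good moduli spaces, so they are admissible. Apply Lemma \ref{filtration} to the Gieseker HN filtrations of the sheaves in $\fM_H(v)$. This shows that $\fM_H(v)$ is admissible, and that $\delta_H(v)$ is a sum of products of classes of Gieseker semistable stacks.

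Any two negative polarizations are joined by at most three segments of the forms (i) and (ii), on which $K_X.\gamma_t<0$. We consider one such segment; its end point $t=1$ is ample.

Fix $v$. Call $t$ a \emph{wall} if it is an isolated zero of $\xi.\gamma_t$ for a class $\xi$ in the finite set of Lemma \ref{bounded}, or if $t\in\{0,1\}$. By the discussion before that lemma, $\fM_t(v)$ is constant between consecutive walls. Write $\fM_{t\pm}(v)$ for its values on the two sides of $t$. Then $\fM_{t+}(v)$ consists of the sheaves that are semistable for the lexicographic slope $(\mu_{\gamma_t},\mu_{\gamma_1})$. The same holds for $\fM_{t-}(v)$ with $\gamma_0$ in place of $\gamma_1$.

Take the HN filtrations of the sheaves in $\fM_t(v)$ for these lexicographic slopes. Finitely many types occur, by Lemma \ref{bounded} and Grothendieck's lemma. By induction on the rank, all stacks of smaller rank are admissible. Lemma \ref{filtration} then shows that $\fM_t(v)$ is admissible if and only if $\fM_{t\pm}(v)$ is. Thus admissibility propagates from $t=1$ to the whole segment, and
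\begin{equation}\label{pol formula}
\delta(\fM_t(v))=\sum\delta(\fM_{t\pm}(v_1))*\cdots*\delta(\fM_{t\pm}(v_k)).
\end{equation}
The sum is over $v=\sum v_i$ with equal $\mu_{\gamma_t}$-slopes and strictly decreasing second slopes. The term with $k=1$ is $\delta(\fM_{t\pm}(v))$, and all other terms involve only smaller ranks. By induction on $r$, the subring generated by the classes of rank at most $r$ is independent of $t$.
\end{proof}

\section{Perverse coherent sheaves}\label{perverse}
In this section and the next, $f\colon X\to Y$ is the blow-up of a smooth projective threefold along a smooth connected curve $C$, and $H$ is a negative ample divisor on $Y$. Semistability on $Y$ means $\mu_H$-semistability, and includes torsion freeness. For a complex $E$ on $X$ with $\ch(E)=v$, we put
\[
w_j(v):=\ch\dR f_*(E(-jD)).
\]

\subsection{Moduli stacks of $m$-semistable sheaves}
Put $\Phi=\Phi_0$. By \cite{orl} and \cite[Lemma 2.1]{kos}, $\Phi$ is exact and extends to a fully faithful functor $D^b(C)\to D^b(X)$. It identifies $\Coh(C)$ with
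\[
\mathcal{C}^0:=\{T\in\Coh(X):\dR f_*T=0\}.
\]
We call $E\in\Coh(X)$ \emph{generated} if $f^*f_*E\to E$ is surjective. These are the sheaves in Bridgeland's perverse heart \cite{bri}; see \cite[Lemma 2.4]{kos}.

\begin{lem}[cf.\ \cite{ny2,kos}]\label{basic}
Let $E\in\Coh(X)$.
\begin{enumerate}
\item Locally on $Y$, the sheaf $f_*E$ embeds into $f_*(E(-D))^{\oplus2}$.
\item $E(-D)$ is generated if and only if $\dR^1f_*E=0$.
\item The image $E'$ of $f^*f_*E\to E$ satisfies $f_*E'=f_*E$ and $\dR^1f_*E'=0$.
\item If $F\in\Coh(Y)$ is torsion free, then $\dL f^*F=f^*F$.
\end{enumerate}
\end{lem}

\begin{proof}
Locally on $Y$, the variety $X$ is a divisor in $Y\times\mathbb{P}^1$, and $\cO(1)$ restricts to $\cO_X(-D)$. The Euler sequence gives (1). Castelnuovo--Mumford regularity gives the ``if'' part of (2). The functor $\dR^1f_*$ is right exact and kills $\cO_X$ and $\cO_X(D)$. This gives the ``only if'' part of (2), and the vanishing in (3). The identity of $f_*E$ factors through $f_*E'\subset f_*E$, which completes (3). Finally, the equation of $X$ is a non-zero divisor on $F\boxtimes\cO_{\mathbb{P}^1}$, which gives (4).
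\end{proof}

\begin{defin}\label{m-stability}
Let $m\in\mathbb{Z}$. A sheaf $E$ on $X$ is \emph{$m$-semistable} if $E(-mD)$ is generated and $f_*(E(-mD))$ is semistable. We denote by $\fM^m(v)$ the stack of such sheaves with Chern character $v$.
\end{defin}

In the coprime case, this is the $m$-stability of Theorem \ref{koseki}. Note that $\fM^m(v)=\fM^0(ve^{-mD})\otimes\cO_X(mD)$.

\begin{lem}\label{level zero}
The stack $\fM^m(v)$ is open in $\fP_X$ and of finite type. Pull-back gives an isomorphism $\fM_H(w)\cong\fM^0(f^*w)$.
\end{lem}

\begin{proof}
We may take $m=0$. By Lemma \ref{basic} (2), a sheaf $E$ is $0$-semistable if and only if $\dR^1f_*(E(D))=0$ and $\dR f_*E$ is a semistable sheaf. These conditions are open. For such $E$, put $F=f_*E\in\fM_H(w_0(v))$. By Lemma \ref{basic} (4), there is an exact sequence
\begin{equation}\label{adjoint}
0\to\Phi(N)\to f^*F\to E\to0.
\end{equation}
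So $\fM^0(v)$ is bounded. If $v=f^*w$, then $N$ has class zero, and $E=f^*F$. Conversely, $f^*F$ is $0$-semistable for every semistable $F$. Since $\dL f^*$ induces an open immersion, the last assertion holds for the derived stacks.
\end{proof}

\subsection{The case of large $m$}

\begin{prop}\label{large m}
For $m\gg0$, we have $\fM^m(v)=\fM_{f^*H}(v)$.
\end{prop}

\begin{proof}
A torsion free sheaf $E$ on $X$ is $\mu_{f^*H}$-semistable if and only if $f_*(E(-jD))$ is semistable, for one or for all $j$. The family $\fM_{f^*H}(v)$ is bounded by Lemma \ref{bounded}, and $-D$ is $f$-ample. Hence $\fM_{f^*H}(v)\subset\fM^m(v)$ for $m\gg0$.

It remains to bound $m\ge 0$ in terms of $v$ when some $E\in\fM^m(v)$ has a non-zero torsion subsheaf $T$. We have $f_*(T(-mD))=0$, so $f_*(T(-jD))=0$ for all $j\le m$ by Lemma \ref{basic} (1). Put $G=E/T$. For $j\le m$, the sheaf $F_j=f_*(G(-jD))$ is semistable, and
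\begin{equation}\label{class}
\ch F_j=w_j(v)+\ch\dR^1f_*(T(-jD))+\ch\dR^1f_*(G(-jD)).
\end{equation}
The last two sheaves are supported on $C$. By the Bogomolov inequality for $F_0$, the lengths of $\dR^1f_*T$ and $\dR^1f_*G$ at the generic point $\eta$ of $C$ are at most an integer $B=B(v)\geq 0$.

Suppose that $\dim T=2$, and let $e\ge1$ be its multiplicity along $D$. For $j\le m$, the length of $\dR^1f_*(T(-jD))$ at $\eta$ is minus an Euler characteristic. So it is a linear function of $j$ with slope $-e$, and it is non-negative at $j=m$. Hence $m\le B$.

From now on assume that $m>B$, so that $\dim T\le1$. Since $f_*T=0$, the sheaf $T$ is one-dimensional and is supported on finitely many fibers. The same argument with $\chi(T(-jD))$ shows that $\dR^1f_*(T(-BD))$ is zero-dimensional, of length at least $m-B$.

The sheaf $\dR^1f_*(G(-BD))$ is zero-dimensional as well. Otherwise, the restriction of $G(-BD)$ to the fiber $f^{-1}(\eta)\cong\mathbb{P}^1_\eta$ has non-zero $H^1$. Then $G$ has a quotient line bundle of degree at most $-B-2$ on this fiber. So $\dR^1f_*G$ has length at least $B+1$ at $\eta$, a contradiction.

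By (\ref{class}), we get $\ch F_B=w_B(v)+n[\mathrm{pt}]$ with $n\ge m-B$. Maruyama's theorem bounds $n$, and hence $m$, in terms of $v$.
\end{proof}

\section{Wall-crossing and the blow-up formula}\label{wall crossing}
In this section we compare $\fM^m(v)$ with $\fM^{m+1}(v)$. After a twist by $\cO_X(-mD)$, we may assume that $m=0$. We regard $\tau_a(\beta)$ as an element of $\cH(X)$ via $\Phi$.

\subsection{The stack on the wall}
Let $\fW(v)$ be the open substack of sheaves $E$ with $\ch(E)=v$ such that $\dR f_*E$ is a semistable sheaf. To $E\in\fW(v)$ we attach two sheaves on $C$.

By Lemma \ref{basic} (3), the cokernel of $f^*f_*E\to E$ lies in $\mathcal{C}^0$. We write it as $\Phi(Q(E))$. We also put $S(E):=\mathcal{H}om_Y(i_*\cO_C,f_*(E(-D)))$. Then
\[
\Hom(E,\Phi(N))=\Hom(Q(E),N),\qquad\Hom(\Phi(N),E)=\Hom(N,S(E)).
\]
The image of $\Phi(S(E))\to E$ has no $f_*$, since $f_*E$ is torsion free. It has no $\dR^1f_*$, since it is a quotient of an object of $\mathcal{C}^0$. So the image and the kernel lie in $\mathcal{C}^0$, and the second formula shows that the kernel is zero.

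Thus $\Phi(Q(E))$ is the largest quotient of $E$ in $\mathcal{C}^0$, and $\Phi(S(E))$ is the largest subsheaf of $E$ in $\mathcal{C}^0$. If $E$ runs through a bounded family, so do $Q(E)$ and $S(E)$, by generic flatness and Noetherian induction.

\begin{lem}\label{wall}
\begin{enumerate}
\item $\fM^0(v)=\{E\in\fW(v):Q(E)=0\}$.
\item $\fM^1(v)=\{E\in\fW(v):S(E)=0\}$.
\item The stack $\fW(v)$ is quasi-smooth.
\item Let $E\in\fW(v)$. Any subsheaf or quotient $T$ of $E$ with $\ch(T)=\Phi\beta$ lies in $\mathcal{C}^0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) is clear.

(2) By Lemma \ref{basic} (2), $E(-D)$ is generated if and only if $\dR^1f_*E=0$. The sheaves $f_*E$ and $f_*(E(-D))$ agree outside $C$. If the second is torsion free, so is the first, by Lemma \ref{basic} (1). If the first is torsion free, then the second is torsion free if and only if $S(E)=0$. When both are torsion free, one is semistable if and only if the other is.

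(3) We have $K_X=f^*K_Y+D$, and $E(-D)$ is generated. Hence
\[
\Ext^3(E,E)^\vee=\Hom(E(-D),E\otimes f^*K_Y)\subset\Hom\bigl(f_*(E(-D)),f_*E\otimes K_Y\bigr).
\]
Modulo torsion, $f_*(E(-D))$ is semistable with the same slope as $f_*E$. The sheaf $f_*E\otimes K_Y$ is semistable of smaller slope. So the last group vanishes.

(4) A torsion subsheaf has $f_*T=0$, and a quotient has $\dR^1f_*T=0$. In either case the remaining direct image has Chern character zero, so it vanishes.
\end{proof}

\begin{lem}\label{numerical}
Fix $v$.
\begin{enumerate}
\item The classes $\beta$ with $\fM^0(v-\Phi\beta)\ne\emptyset$ have rank and degree bounded above.
\item The classes $\beta$ with $\fM^1(v-\Phi\beta)\ne\emptyset$ have degree bounded below.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases, $F=f_*E$ lies in the bounded family $\fM_H(w_0(v))$, which does not depend on $\beta$.

(1) In (\ref{adjoint}), $N$ is a subsheaf of $S(f^*F)$, and its class is $\beta$ plus a constant. Subsheaves of a bounded family have rank and degree bounded above.

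(2) The map $f_*(E(-D))\to F$ is injective, and its image contains $I_C\cdot F$. So its cokernel is a quotient of $F|_C$. Since $\dR f_*(\Phi(N)(-D))=i_*N$, the class of this cokernel is $\beta$ plus a constant. Quotients of a bounded family have degree bounded below.
\end{proof}

\subsection{Truncation}
For an irrational number $a$, define
\begin{align*}
\fW_a(v)&:=\{E\in\fW(v):Q(E)\in\cT_a\},\\
\fM_a(v)&:=\{E\in\fW_a(v):S(E)\in\cF_a\}.
\end{align*}
Let $\Lambda_a$ be the semigroup consisting of $0$ and the classes $\beta$ with $\rk\beta\ge0$ and $\deg\beta>a\rk\beta$. It contains the class of every sheaf in $\cT_a$.

\begin{lem}\label{truncation}
\begin{enumerate}
\item The stacks $\fW_a(v)$ and $\fM_a(v)$ are open in $\fW(v)$ and of finite type.
\item There are only finitely many $\beta\in\Lambda_a$ with $\fW_a(v-\Phi\beta)\ne\emptyset$.
\item For $a\ll0$, we have $\fM_a(v)=\fM^1(v)$.
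\end{enumerate}
\end{lem}

\begin{proof}
We have $Q(E)\notin\cT_a$ if and only if $E$ has a quotient $\Phi(N)$ with $\deg N<a\rk N$. In a bounded family, finitely many classes of $N$ suffice. By Lemma \ref{wall} (4), this locus is then a finite union of images of proper Quot schemes, so it is closed. The same argument with subsheaves applies to the condition $S(E)\notin\cF_a$. This proves openness.

Every $E\in\fW_a(v)$ fits into an exact sequence
\begin{equation}\label{first}
0\to E'\to E\to\Phi(N)\to0,\qquad E'\in\fM^0(v-\Phi\beta),\quad N\in\cT_a,
\end{equation}
with $N=Q(E)$ of class $\beta$. By Lemma \ref{numerical} (1), only finitely many $\beta\in\Lambda_a$ occur. Hence $\fW_a(v)$ is bounded. Similarly, if $\fW_a(v-\Phi\beta)\ne\emptyset$, then $\fM^0(v-\Phi(\beta+\beta'))\ne\emptyset$ for some $\beta'\in\Lambda_a$. This leaves finitely many pairs $(\beta,\beta')\in\Lambda_a^2$, and (2) follows.

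(3) Since $\fM^1(v)$ is bounded, it is contained in $\fM_a(v)$ for $a\ll0$. Conversely, let $a<0$ and $E\in\fM_a(v)$, and suppose that $S(E)$ has class $\beta\ne0$. Then $\deg\beta<a$, while $E/\Phi(S(E))\in\fM^1(v-\Phi\beta)$. For $a\ll0$, this contradicts Lemma \ref{numerical} (2).
\end{proof}

\begin{prop}\label{conjugation}
Assume that $\fM^0(v-\Phi\beta)$ is admissible for every $\beta$. Then $\fM^1(v)$ is admissible, and (\ref{main formula}) holds with $m=0$.
\end{prop}

\begin{proof}
We apply Lemma \ref{filtration} to $\fW_a(v)$ in two ways. This stack is quasi-smooth and of finite type by Lemmas \ref{wall} and \ref{truncation}.

{\bf First stratification.}
Use the filtration (\ref{first}). Any extension of this form lies in $\fW_a(v)$ and has $Q(E)=N$, because $\Hom(E',\mathcal{C}^0)=0$. This gives (a) and (b). Order the types lexicographically by $(\rk\beta,\deg\beta)$. By Lemma \ref{wall} (4), a flat limit of the quotients $\Phi(N)$ is a quotient of $\Phi(Q(E))$ that lies in $\mathcal{C}^0$. This gives (c). Hence $\fW_a(v)$ is admissible, and
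\begin{equation}\label{right}
\delta(\fW_a(v))=\sum_{\beta\in\Lambda_a}\delta^0(v-\Phi\beta)*\tau_a(\beta).
\end{equation}
The same holds for every $v-\Phi\beta$ in place of $v$.

{\bf Second stratification.}
For $E\in\fW_a(v)$, let $N$ be the largest subsheaf of $S(E)$ in $\cT_a$, and let $\beta$ be its class. We get an exact sequence
\[
0\to\Phi(N)\to E\to E''\to0.
\]
The sheaf $Q(E'')$ is a quotient of $Q(E)$, and $S(E'')=S(E)/N\in\cF_a$. Hence $E''\in\fM_a(v-\Phi\beta)$.

Conversely, take any extension of $E''\in\fM_a(v-\Phi\beta)$ by $\Phi(N)$ with $N\in\cT_a$. It has no non-zero map to $\Phi(\cF_a)$, so it lies in $\fW_a(v)$. Also $\Hom(\Phi(\cT_a),E'')=0$. This gives (a) and (b), and the number of types is finite by Lemma \ref{truncation} (2).

Order the types by $\deg\beta-a\rk\beta$. By Lemma \ref{wall} (4), a flat limit of the subsheaves $\Phi(N)$ comes from a subsheaf of $S(E)$. The largest subsheaf of $S(E)$ in $\cT_a$ is the unique one maximizing $\deg-a\rk$. This gives (c).

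We now use descending induction on $\deg\beta-a\rk\beta$ over the finite set of Lemma \ref{truncation} (2). Lemma \ref{filtration} shows that the stacks $\fM_a(v-\Phi\beta)$ with $\beta\in\Lambda_a$ are admissible, and that
\begin{equation}\label{left}
\delta(\fW_a(v))=\sum_{\beta\in\Lambda_a}\tau_a(\beta)*\delta(\fM_a(v-\Phi\beta)).
\end{equation}
Again the same holds for $v-\Phi\beta$, with $\beta\in\Lambda_a$, in place of $v$.

Since $\tau_a(0)=1$, we can solve (\ref{left}) for $\delta(\fM_a(v))$ and substitute (\ref{right}). The result is the right hand side of (\ref{main formula}). The sum is finite by Lemma \ref{numerical} (1), because a class has only finitely many decompositions into non-zero elements of $\Lambda_a$. We conclude by Lemma \ref{truncation} (3).
\end{proof}

\subsection{Reduction to $Y$}
There is no infinite chain $w<w'<w''<\cdots$ of Chern characters of semistable sheaves on $Y$. Indeed, by the Bogomolov inequality only finitely many steps can add a positive multiple of $[C]$. After those, the steps add points, and Maruyama's theorem applies. We may therefore use Noetherian induction on $w$.

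\begin{prop}\label{reduction}
For every $v$ of positive rank, the stack $\fM^0(v)$ is admissible. Put $w=w_0(v)$. If $v=f^*w$, then $\delta^0(v)=f^*\delta_H(w)$. Otherwise, $\delta^0(v)$ is a finite integral linear combination of products (\ref{word}) with $w'>w$.
\end{prop}

\begin{proof}
We may assume that $\fM^0(v)\ne\emptyset$, so that $\fM_H(w)\ne\emptyset$. We use Noetherian induction on $w$. The case $v=f^*w$ follows from Lemma \ref{level zero} and Proposition \ref{independence}.

Otherwise, $N\ne0$ in (\ref{adjoint}). We have $\dR f_*\cO_X(D)=\cO_Y$. The sheaf $\Phi(N)(D)$ has no $f_*$, and its $\dR^1f_*$ is $N$ twisted by a line bundle on $C$. Hence
\[
w_0(ve^D)=w+\ch\dR^1f_*(\Phi(N)(D))>w.
\]
All the classes $ve^D-\Phi\beta$ have this same value of $w_0$. So the proposition holds for them by induction, and Proposition \ref{conjugation} applies to $ve^D$. Since
\[
\fM^0(v)=\fM^1(ve^D)\otimes\cO_X(-D),
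\]
the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow-up}]
By Proposition \ref{reduction}, all the stacks $\fM^m(v)$ are admissible. Part (1) follows from Lemma \ref{level zero} and Proposition \ref{large m}. Part (2) is Proposition \ref{conjugation}, twisted by $\cO_X(mD)$.

For (3), write $\delta_{f^*H}(v)=\delta^m(v)$ with $m\gg0$, and apply (\ref{main formula}) at the levels $m-1,\dots,0$. This writes $\delta^m(v)$ as $\delta^0(v)$ plus a combination of products $c*\delta^0(v')*c'$, where
\[
v'=v-\sum_{k=0}^{m-1}\ch\Phi_k(N_k)
\]
for sheaves $N_k$ on $C$ that are not all zero. Proposition \ref{reduction} now gives the first assertion.

Let $v=f^*w$. Then
\[
w_0(v')=w+\sum_{k\ge1}\ch\dR^1f_*\Phi_k(N_k),
\]
and $\dR^1f_*\Phi_k(N_k)$ is the tensor product of $N_k$ with a vector bundle of rank $k$ on $C$. So either $w_0(v')>w$, or only $N_0$ is non-zero, in which case $w_0(v')=w$ and $v'\ne f^*w$. In both cases, Proposition \ref{reduction} shows that $\delta^0(v')$ involves only classes $w'>w$. This proves the triangular form. It can be solved for $f^*\delta_H(w)$ by Noetherian induction on $w$.
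\end{proof}

\section{Birational maps}\label{birational}

\subsection{Proof of Theorem \ref{main thm}}
By the weak factorization theorem \cite[Theorem 0.1.1]{akmw}, there is a chain of smooth projective threefolds
\[
X=W_0\dashrightarrow W_1\dashrightarrow\cdots\dashrightarrow W_l=Y
\]
in which each step is a blow-up or a blow-down with smooth connected center. Moreover, each $W_i$ has a birational morphism to $X$ or to $Y$.

We may assume that all the centers are curves. Indeed, let $p$ be a point of a threefold $W$, and choose a smooth connected curve $C\subset W$ through $p$. The blow-up of $\Bl_pW$ along the strict transform of $C$ and the blow-up of $\Bl_CW$ along the fiber over $p$ are both the blow-up of the ideal $\mathfrak{m}_pI_C$. So the blow-up of $p$ can be replaced by three steps whose centers are curves, and the new threefolds dominate $W$.

Each $W_i$ has a negative ample divisor, obtained by perturbing the pull-back of $H_X$ or $H_Y$. Let $Z$ be a smooth projective threefold dominating all the $W_i$, and let $C_1,\dots,C_s$ be the centers. Composing $\Phi_0$ with pull-back to $Z$ gives fully faithful functors $D^b(C_j)\to D^b(Z)$.

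Let $\mathcal{A}_i\subset\cH(Z)$ be the subring generated by the Donaldson--Thomas classes of $W_i$ and the classes $\sigma(\beta)$ of all the $C_j$, together with their twists by line bundles on $Z$. By Proposition \ref{independence}, it does not matter which negative polarization of $W_i$ we use.

Let $f$ be the blow-up relating $W_i$ and $W_{i+1}$. Use a negative ample divisor $H$ on its target and $f^*H$ on its source. Then Theorem \ref{blow-up} (3) gives $\mathcal{A}_i=\mathcal{A}_{i+1}$. Hence $\mathcal{A}_0=\mathcal{A}_l$.

All the identities used are homogeneous with respect to the Chern character. So in each product the ranks of the classes $w$ add up to $\rk v$. This completes the proof. \qed

\subsection{Descendent invariants}
A \emph{descendent} on a moduli space of sheaves on $W$ is a K\"unneth component of the Chern character of the universal sheaf $\cE$. It is obtained by integrating $\ch_k(\cE)$ against a class in $H^*(W;\mathbb{Q})$, called the insertion.

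Consider a product of stacks of sheaves on smooth projective varieties. We call a complex on it \emph{tautological} if it is built from the universal families by Fourier--Mukai functors on products of these varieties, tensor products, duals, symmetric powers and determinants. By Grothendieck--Riemann--Roch, its Chern character is given by an explicit polynomial in descendents. The complexes $\bE_n$ are tautological.

Let $W$ be a curve, or a threefold with a negative ample divisor. Let $\mathfrak{G}(w)$ be the stack of Gieseker semistable sheaves of class $w$, and take $n\gg0$. A \emph{Joyce--Song pair} is a pair $(E,s)$ with $E\in\mathfrak{G}(w)$ and $s\in H^0(E(n))$, such that $s$ lies in no proper subsheaf with the same reduced Hilbert polynomial. These pairs form a projective scheme $P(w)$ \cite{js}. It is open in the total space $\mathfrak{V}$ of the vector bundle $V=H^0(\cE(n))$ over $\mathfrak{G}(w)$, and we give it the induced quasi-smooth structure.

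\begin{lem}[cf.\ \cite{js,km}]\label{pairs}
The Euler characteristic of a tautological complex on a product of stacks $\mathfrak{G}(w)$ is an explicit finite integral linear combination of Euler characteristics of tautological complexes on products of schemes $P(w')$.
\end{lem}

\begin{proof}
We treat one factor $\mathfrak{G}(w)$ at a time. The other factors play no role, and we omit them. We may assume that the complex $\alpha$ has weight zero for the scalar automorphisms of $E$. Then
\[
\chi(\mathfrak{V},\alpha)=\chi(\mathfrak{G}(w),\alpha\otimes\Sym V^\vee)=\chi(\mathfrak{G}(w),\alpha).
\]

For $(E,s)\in\mathfrak{V}$, let $E'\subset E$ be the smallest subsheaf that contains $s$ and is either zero or has the same reduced Hilbert polynomial as $E$. A flat limit of such subsheaves contains the corresponding subsheaf of the limit. Any map $E'\to E/E'$ killing $s$ is zero. So, as in the proof of Lemma \ref{filtration}, the class $w'$ of $E'$ defines a $\Theta$-stratification of $\mathfrak{V}$. The centers are $P(w')\times\mathfrak{G}(w-w')$, and $T^{\mathrm{in}}$ and $T^{\mathrm{out}}$ are tautological.

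Apply Theorem \ref{localization}. The stratum $w'=0$ is the zero section. It contributes $\pm\chi(\mathfrak{G}(w),\alpha\otimes\Sym V\otimes\det V)$, which vanishes because the weights are positive. The remaining terms involve $P(w')$ and stacks $\mathfrak{G}(w-w')$ of smaller multiplicity. We conclude by induction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{descendent}]
By coprimality, there is a class $u\in K_0(X)$ with $\chi(E\otimes u)=1$ for sheaves $E$ of class $v$. Normalizing the universal sheaf by $\det\dR\Gamma(\cE\otimes u)$ gives $\fM_{H_X}(v)\cong M\times B\mathbb{G}_m$, where $M$ is the projective quasi-smooth moduli scheme. The virtual Riemann--Roch theorem \cite{fg} states that
\begin{equation}\label{vrr}
\chi(M,\alpha)=\int_{[M]^{\mathrm{vir}}}\ch(\alpha)\td(T^{\mathrm{vir}}).
\end{equation}
The Chern characters of tautological complexes of weight zero span a subring of $H^*(M;\mathbb{Q})$. This subring is graded, since it is stable under the Adams operations. It contains $\td(T^{\mathrm{vir}})^{-1}$ and all descendents with algebraic insertions. Hence the given descendent invariant is a rational linear combination of numbers $\delta_{H_X}(v)(\alpha)$ with $\alpha$ tautological.

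Extend $\alpha$ to $\fP_Z$ by composing with the direct image functor to $X$, and apply Theorem \ref{main thm}. By the first paragraph of the proof of Proposition \ref{independence}, we may replace the classes $\delta_{H_Y}(w)$ by those of Gieseker semistable stacks. Lemma \ref{pairs} then reduces each term to Euler characteristics of tautological complexes on products of moduli schemes of pairs on $Y$ and on the $C_i$. Finally, apply (\ref{vrr}) to these products. By the K\"unneth formula, each integral is a polynomial in descendent integrals over the factors.
\end{proof}

\begin{thebibliography}{99}
\bibitem{akmw} D.~Abramovich, K.~Karu, K.~Matsuki and J.~W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. 15 (2002).
\bibitem{bri} T.~Bridgeland, \emph{Flops and derived categories}, Invent. Math. 147 (2002).
\bibitem{cal} J.~Calabrese, \emph{Donaldson--Thomas invariants and flops}, J. Reine Angew. Math. 716 (2016).
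\bibitem{fg} B.~Fantechi and L.~G\"ottsche, \emph{Riemann--Roch theorems and elliptic genus for virtually smooth schemes}, Geom. Topol. 14 (2010).
\bibitem{grt} D.~Greb, J.~Ross and M.~Toma, \emph{Variation of Gieseker moduli spaces via quiver GIT}, Geom. Topol. 20 (2016).
\bibitem{hl15} D.~Halpern-Leistner, \emph{Remarks on $\Theta$-stratifications and derived categories}, arXiv:1502.03083.
\bibitem{hl25} D.~Halpern-Leistner, \emph{A categorical perspective on non-abelian localization}, preprint (2025).
\bibitem{huli} J.~Hu and W.-P.~Li, \emph{The Donaldson--Thomas invariants under blowups and flops}, J. Differential Geom. 90 (2012).
\bibitem{hl} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.
\bibitem{joy} D.~Joyce, \emph{Enumerative invariants and wall-crossing formulae in abelian categories}, arXiv:2111.04694.
\bibitem{js} D.~Joyce and Y.~Song, \emph{A theory of generalized Donaldson--Thomas invariants}, Mem. Amer. Math. Soc. 217 (2012).
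\bibitem{kar} I.~Karpov, \emph{On the Feyzbakhsh--Thomas programme for Fano $3$-folds}, with an appendix joint with M.~Moreira, arXiv:2607.13982.
\bibitem{km} I.~Karpov and M.~Moreira, \emph{Generalized K-theoretic invariants and wall-crossing via non-abelian localization}, preprint (2025).
\bibitem{kos} N.~Koseki, \emph{Perverse coherent sheaves on blow-ups at codimension 2 loci}, arXiv preprint (2017).
\bibitem{kt} N.~Kuhn and Y.~Tanaka, \emph{A blowup formula for virtual enumerative invariants on projective surfaces}, preprint (2021).
\bibitem{lan} A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004).
\bibitem{ny2} H.~Nakajima and K.~Yoshioka, \emph{Perverse coherent sheaves on blow-up. II. Wall-crossing and Betti numbers formula}, J. Algebraic Geom. 20 (2011).
\bibitem{ny3} H.~Nakajima and K.~Yoshioka, \emph{Perverse coherent sheaves on blowup, III: Blow-up formula via wall-crossing}, Kyoto J. Math. 51 (2011).
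\bibitem{orl} D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Izv. Ross. Akad. Nauk Ser. Mat. 56 (1992).
\bibitem{tho} R.~P.~Thomas, \emph{A holomorphic Casson invariant for Calabi--Yau 3-folds, and bundles on K3 fibrations}, J. Differential Geom. 54 (2000).
\bibitem{tod} Y.~Toda, \emph{Curve counting theories via stable objects II: DT/ncDT flop formula}, J. Reine Angew. Math. 675 (2013).
\bibitem{tv} B.~To\"en and M.~Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007).
\end{thebibliography}

\end{document}
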